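# Realization of $W_{1+\infty}$ and Integrable Current Algebras in Interacting Supersymmetric Theories on Four Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the full BRST cohomology of twisted chiral supermultiplets on $\mathbb C\times\Sigma$, where $\Sigma$ is a compact Riemann surface, and reduce it to finitely many fields to all orders in the superpotential. In Johansen's twist, the Virasoro and $W_{1+\infty}$ algebras of the free theory are realized with unchanged central charges for every superpotential that has a critical point. For the cubic model in a line bundle with $n$ sections, we compute the entire cohomology whenever the image of $\Sigma$ in $\mathbb P^{n-1}$ lies on no quadric. Up to free fermions, it is an explicit multiplicity-free sum of integrable $\widehat{\mathfrak{gl}}_n$ modules of level $n+1$. When quadrics cut out the curve instead, the cohomology determines its complex structure.

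## 1 Introduction

Johansen [1,2] found chiral algebras in the BRST cohomology of $N=1$ theories twisted on a product of two Riemann surfaces. A free chiral supermultiplet gives $W_{1+\infty}$ on one surface, with Virasoro central charge equal to the Euler characteristic $\chi$ of the other surface $\Sigma$. With the superpotential $\phi^{N+1}$ he retained a Virasoro algebra with

$$c_N=\chi\Big(1-\frac6{N+1}+\frac6{(N+1)^2}\Big).\tag{1.1}$$

He also asked whether $W_N$ and $W^p_\infty$ can be obtained in this way.

Later work described the massless fields of such compactifications [3,4] and their central charges for general R-symmetry twists [5]. The twist was recast as a holomorphic field theory [6,7], and its stress tensor was placed in a higher Virasoro algebra [8,9]. The constructions of the stress tensor rely on an R-symmetry, and they describe a symmetry of the cohomology without computing the cohomology itself.

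The closest exact results are two-dimensional. Landau–Ginzburg chiral algebras are cohomologies of free-field complexes [10], and Feigin and Semikhatov [11] computed the one-field case. Gadde and Putrov [12] proposed infrared solutions of several $(0,2)$ models, including the case $n=2$ of the complex solved below and models with non-abelian symmetry. They argued from anomalies and modular invariance, with checks on the index and on the finite-dimensional Koszul homology. The expectation of a current algebra answer should be credited to them. What we add is a proof, for all $n$ and at all conformal weights, and its application in four dimensions.

We obtain four results about the full cohomology $V$ of the theory without gauge fields.

1. For any superpotential, reduction to the zero modes on $\Sigma$ is an exact isomorphism of vertex algebras. It provides a stress tensor even when there is no R-symmetry.
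2. In the twist of [1], the interacting theory realizes matrix $W_{1+\infty}$ at the same level as the free theory. This also answers the question about $W_N$ and $W_\infty^p$.
3. A single interacting field can produce integrable non-abelian current algebras. For the cubic interaction we find the complete spectrum, eq. (5.2), under the condition stated in the abstract.
4. The central charge depends only on topology, but $V$ can determine the curve $\Sigma$.

Section 2 defines $V$ and derives the reduction. Section 3 constructs the Virasoro and $W_{1+\infty}$ currents. Section 4 proves integrability of the current algebras, and section 5 treats the cubic interaction.

## 2 Twisted chiral supermultiplets on $\mathbb C\times\Sigma$

Let $\Sigma$ have genus $g$ and canonical bundle $K$. Let $z$ be the coordinate on $\mathbb C$, and write $\partial=\partial_z$. The fields take values in a holomorphic bundle $\mathcal E$ of rank $p$ on $\Sigma$. The superpotential is a holomorphic, fibrewise polynomial map $W:\mathcal E\to K$, with fibre derivative $W':\mathcal E\to K\otimes\mathcal E^*$. The twist of [1] corresponds to

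$$\mathcal E=\mathcal O^{\oplus p},\qquad W=\omega f(\phi),\qquad 0\ne\omega\in H^0(K).\tag{2.1}$$

Other bundles describe background fluxes.

We use the standard first-order form of the twisted theory [6,7], in which the $d\bar z$ components serve to make $\partial_{\bar z}$ exact. The remaining fields are an even $\phi\in\Omega^{0,0}(\Sigma,\mathcal E)$, an odd $\psi\in\Omega^{0,1}(\Sigma,\mathcal E)$, and their momenta $\beta$ and $b$. Up to normalization these are $\phi$, $\psi_{\bar2}$, $\partial_1\bar\phi$ and $\bar\psi_{12}$ in [1]. Smearing the momenta with smooth $u\in\Omega^{0,0}(\mathcal E)$ and $v\in\Omega^{0,1}(\mathcal E)$, we have

$$\beta(u)(z)\,\phi(w)\sim\frac{u}{z-w},\qquad b(v)(z)\,\psi(w)\sim\frac{v}{z-w}.\tag{2.2}$$

Let $\mathcal P$ be the algebra of polynomial functionals of the $\partial^k\phi$ and $\partial^k\psi$, with distributional kernels on powers of $\Sigma$. Let $\mathcal A$ consist of normally ordered polynomials in the $\partial^k\beta(u)$ and $\partial^kb(v)$ with coefficients in $\mathcal P$. Every Wick contraction pairs a distribution with a smooth section, so $\mathcal A$ is a well-defined vertex superalgebra.

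The BRST operator is

$$Q=Q_0+U_{(0)},\qquad U=\int_\Sigma W'(\phi)\wedge\psi .\tag{2.3}$$

Here $O_{(k)}=\oint\frac{dz}{2\pi i}z^kO(z)$, and $Q_0$ is the derivation

$$Q_0\psi=\bar\partial\phi,\qquad Q_0\beta(u)=-b(\bar\partial u),\qquad Q_0\phi=Q_0b=0 .$$

Stokes' theorem gives $Q_0U=0$, so $Q^2=0$. We take $V=H(\mathcal A,Q)$ as the definition of the BRST cohomology of operators supported on $\{z\}\times\Sigma$. It includes contractions of every order. Composites that need a regularization on $\Sigma$, such as the stress tensor of [1], enter through the transformations they generate.

Choose a basis $s^1,\dots,s^n$ of $H^0(\mathcal E)$ and a harmonic basis $\eta_1,\dots,\eta_m$ of $H^1(\mathcal E)$. The corresponding modes $(\beta^i,\phi_i)$ and $(b_a,\psi^a)$ generate a free-field algebra $F\subset\mathcal A$. Put

$$J_a(\phi)=\int_\Sigma W'(\phi_is^i)\wedge\eta_a .$$

By Serre duality, the $J_a$ are the coordinates of $W'(\phi_is^i)\in H^0(K\otimes\mathcal E^*)$.

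*For every $\Sigma$, $\mathcal E$ and $W$ there is an isomorphism of vertex superalgebras*

$$V\cong H(F,Q_J),\qquad Q_J=(\psi^aJ_a(\phi))_{(0)} .\tag{2.4}$$

To prove this, let $\bar\partial^{-1}$ be the Hodge inverse of $\bar\partial$, taken to vanish on harmonic forms. Regard $\mathcal A$ as a supercommutative algebra of normally ordered symbols. On it define an odd derivation $R$, commuting with $\partial$, by

$$R\phi=\bar\partial^{-1}\psi,\qquad R\,b(v)=-\beta(\bar\partial^{-1}v),\qquad R\psi=R\beta=0 .$$

Then $\mathcal N=\{Q_0,R\}$ counts the non-harmonic factors. It is diagonalizable, and its kernel is $F$.

The $\mathcal N=0$ part of $U$ is $\psi^aJ_a$. Since $Q_0U=0$, the even functional

$$X=R\,\mathcal N^{-1}(U-\psi^aJ_a)\in\mathcal P$$

satisfies $Q_0X=U-\psi^aJ_a$. The derivation $X_{(0)}$ lowers the number of momenta, so its exponential terminates on each element and is a vertex algebra automorphism. All modes of elements of $\mathcal P$ supercommute. Therefore

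$$e^{X_{(0)}}Qe^{-X_{(0)}}=Q-(Q_0X)_{(0)}=Q_0+Q_J .\tag{2.5}$$

The operator $Q_J$ acts only on harmonic factors, so $\{Q_0+Q_J,R\}=\mathcal N$. Every eigenspace with $\mathcal N>0$ is thus acyclic, and (2.4) follows.

## 3 Realization of the Virasoro and $W_{1+\infty}$ algebras for any superpotential

From now on we work in $F$ and write $Q$ for $Q_J$, so that

$$Qb_a=J_a,\qquad Q\beta^i=-\psi^a\,\partial J_a/\partial\phi_i .$$

By the chain rule, the field

$$T=\beta^i\partial\phi_i+\partial b_a\,\psi^a\tag{3.1}$$

is closed for any $J$. It gives weight $0$ to $\phi,b$ and weight $1$ to $\beta,\psi$. We denote this grading by $L_0$. The weight zero complex is the Koszul complex of the $J_a$, so $V\neq0$ exactly when the $J_a$ have a common zero. We assume that they do.

By Riemann–Roch, *$V$ has a stress tensor with*

$$c=2(n-m)=p\chi+2\deg\mathcal E\tag{3.2}$$

*whether or not $W$ is quasihomogeneous.*

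If $W$ is homogeneous of degree $N+1$, there is also a closed current $A=\phi_i\beta^i+Nb_a\psi^a$. The stress tensor of [1] generates the conformal transformations under which $\phi$ and $\psi$ have weight $1/(N+1)$. For these transformations $X$ is primary of weight one, so they commute with $X_{(0)}$. On $V$ they are therefore generated by $T-\partial A/(N+1)$. Its central charge is (1.1) with $\chi$ replaced by $2(n-m)$, which recovers Johansen's value for $\mathcal E=\mathcal O$.

Now take the twist (2.1) with an arbitrary polynomial $f$ having a critical point. Holomorphic sections of $\mathcal E$ are constant. Choose harmonic $(0,1)$-forms $\eta_0,\dots,\eta_{g-1}$ with $\int\omega\wedge\eta_a=\delta_{a0}$. Then

$$Q=\Big(\sum_i\psi^{i,0}\,\frac{\partial f}{\partial\phi_i}\Big)_{(0)},$$

and the fermions with $a\geq1$ do not appear. Let $\Lambda$ denote the vertex algebra of one free pair $(b,\psi)$. We obtain

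$$V\cong V_{LG}(f)\otimes\Lambda^{\otimes p(g-1)},\tag{3.3}$$

where $V_{LG}(f)$ is the chiral algebra of the two-dimensional $(2,2)$ model with superpotential $f$.

For $g\ge2$ it follows that *the currents*

$$\mathcal W^{ij}_{k+1}=\sum_{a=1}^{g-1}\partial^k\psi^{i,a}\,b_{j,a},\qquad k\ge0,\tag{3.4}$$

*realize the $p\times p$ matrix $W_{1+\infty}$ algebra in the interacting theory, at the level of the free theory.* Indeed, single contractions give the commutators of matrix differential operators. The double contraction in $\mathcal W^{ij}_{k+1}(z)\mathcal W^{i'j'}_{l+1}(w)$ is

$$\delta^{ij'}\delta^{ji'}\,\frac{(-1)^{k+1}\,k!\,l!\,\chi}{2(z-w)^{k+l+2}},$$

which for $p=1$ is the central term of eq. (3.6) of [1].

The four-dimensional representatives are $e^{-X_{(0)}}\mathcal W^{ij}_{k+1}$. They involve several integrations over $\Sigma$, whereas the operators examined in [1] involve one. This is why the symmetry appeared there to be broken.

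The currents with $k\geq1$ close on the algebra $W^p_\infty$ of [13]. For $p=1$, the theorem of [14] identifies the vertex algebra generated by (3.4) with the simple $W(\mathfrak{gl}_{g-1})$ algebra of central charge $g-1$. Thus $W_N$ occurs on every surface of genus $N+1$.

For $f=\phi^{N+1}/(N+1)$, the corollary to Theorem 3.1 of [11] states that $V_{LG}(f)$ is a direct sum of $N$ irreducible unitary modules of the $N=2$ superconformal algebra, with central charge $3(N-1)/(N+1)$. Eq. (3.3) then gives the whole cohomology of the interacting model of [1].

## 4 Current algebras from homogeneous superpotentials

Let $\mathcal E$ be arbitrary and let $W$ be homogeneous of degree $N+1$. Polarizing $W'$ gives a linear map

$$Y:\mathrm{Sym}^NH^0(\mathcal E)\to H^0(K\otimes\mathcal E^*).\tag{4.1}$$

The $J_a$ span the annihilator of $\ker Y$ among polynomials of degree $N$. After a linear change of the fermions, the nonzero $J_a$ are linearly independent, and

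$$V\cong V_Y\otimes\Lambda^{\otimes r},\qquad r=\dim\operatorname{coker}Y.\tag{4.2}$$

The factor $V_Y$ depends only on $\ker Y$. Below, $F$ denotes its complex, with the $r$ free pairs removed.

The main example is one field in a line bundle $L$, with $W=\omega\phi^{N+1}/(N+1)$ and $0\neq\omega\in H^0(K\otimes L^{-N-1})$. Here $\ker Y$ is the space of degree $N$ equations of the image of $\Sigma$ in $\mathbb P^{n-1}$. The $J_a$ have no common zero except $\phi=0$, because $\omega s^N=0$ implies $s=0$.

*Suppose that $\phi=0$ is the only common zero of the $J_a$, and let $G\subset GL_n$ be a connected semisimple group preserving $\ker Y$. Then $V_Y$ contains the current algebra of $G$ and is an integrable module over it.*

For injective $Y$ we may take $G=SL_n$. The level is the Dynkin index of the fermions minus that of the bosons, namely $\binom{n+N}{n+1}-1$. This group need not act on $\Sigma$ or on the original Lagrangian.

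The bilinear currents of $G$ are closed because $\psi^aJ_a$ is invariant and contains no momenta. To prove integrability we show that the cohomology is independent of the picture, as was observed for one field in [11].

Expand $\phi_i(z)=\sum_k\phi_{i,k}z^{-k}$ and $\beta^i(z)=\sum_k\beta^i_kz^{-k-1}$, and expand $b$ and $\psi$ likewise. For $\nu\in\mathbb Z^n$, let $F^\nu$ be the Fock module whose bosonic vacuum is killed by $\phi_{i,k}$ for $k>-\nu_i$ and by $\beta^i_k$ for $k\ge\nu_i$. Thus $F^0=F$. Inverting the creation operator $\xi=\phi_{i,-\nu_i}$ gives an exact sequence of complexes

$$0\to F^\nu\to F^\nu[\xi^{-1}]\to F^{\nu+e_i}\to0 .\tag{4.3}$$

By the Nullstellensatz, some power $\phi_i^M$ equals $Q(P^a(\phi)b_a)$ for polynomials $P^a$. Every mode of $\phi_i^M$ therefore acts as zero on cohomology. The coefficient of $z^{M\nu_i}$ in $\phi_i(z)^M$ is $\xi^M$ plus terms containing an annihilation mode of $\phi_i$. These terms commute with $\xi$ and lower the number of $\beta$'s, so their sum is locally nilpotent.

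This coefficient is consequently invertible on the middle term of (4.3), which must then be acyclic. The connecting maps give

$$H(F^\nu)\cong H(F)\qquad\text{for all }\nu\in\mathbb Z^n,\tag{4.4}$$

and these isomorphisms commute with the modes of the currents.

Now let $\nu$ be a cocharacter of $G$, and choose the $\phi_i$ and $b_a$ to have definite weights $\nu_i$ and $\nu_a$. The spectral flow

$$\phi_{i,k}\mapsto\phi_{i,k-\nu_i},\quad\beta^i_k\mapsto\beta^i_{k+\nu_i},\quad b_{a,k}\mapsto b_{a,k-\nu_a},\quad\psi^a_k\mapsto\psi^a_{k+\nu_a}\tag{4.5}$$

fixes $Q$. It identifies $F$ with $F^\nu$, since all shifted fermionic vacua lie in one Fock space. It sends the mode $A^\alpha_k$ of a root current to $A^\alpha_{k-\alpha(\nu)}$.

For $k>0$ the mode $A^\alpha_k$ lowers $L_0$ and is locally nilpotent on $F$. Hence $A^\alpha_{k-\alpha(\nu)}$ is locally nilpotent on $H(F^\nu)$, and by (4.4) on $V_Y$. Taking $\alpha(\nu)$ arbitrarily large covers every mode of every root current, which proves integrability.

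## 5 Cubic interactions

We now take $N=2$, the renormalizable interaction. Put $\kappa=2n+1$. Let $P_n$ be the set of $\lambda\in\mathbb Z^n$ satisfying

$$\lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-n-1,\qquad \lambda_i+\lambda_j\not\equiv i+j-1\pmod\kappa\quad\text{for all } i\le j.\tag{5.1}$$

Let $\mathcal H_\lambda$ be the irreducible $\widehat{\mathfrak{gl}}_n$ module with highest weight $\lambda$, for the invariant form $(n+1)\operatorname{tr}xy+\operatorname{tr}x\operatorname{tr}y$.

*For any homogeneous cubic superpotential with $n\ge1$ and injective $Y$,*

$$V\cong V_n\otimes\Lambda^{\otimes(m-n(n+1)/2)},\qquad V_n\cong\bigoplus_{\lambda\in P_n}\mathcal H_\lambda .\tag{5.2}$$

*The first isomorphism is one of vertex algebras, and the second is one of current algebra modules. The highest weight vector of $\mathcal H_\lambda$ has $L_0$ eigenvalue*

$$h(\lambda)=\frac1{2\kappa}\sum_i\lambda_i(\lambda_i+1-2i).\tag{5.3}$$

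The proof combines a Casimir identity with an inequality for weights, following the method of Kostant and Garland–Lepowsky [15]. The free bosons violate the required inequality, so we establish it only after taking part of the cohomology.

**The Casimir identity.** Since $Y$ is injective, we can label the interacting fermions by symmetric matrices, with

$$\psi^{ij}(z)b_{kl}(w)\sim\frac{\delta^i_k\delta^j_l+\delta^i_l\delta^j_k}{2(z-w)},\qquad Q=(\psi^{ij}\phi_i\phi_j)_{(0)} .$$

Then $Qb_{ij}=\phi_i\phi_j$ and $Q\beta^i=-2\psi^{ij}\phi_j$. The closed currents are

$$A_i^j=\phi_i\beta^j+2b_{ik}\psi^{kj},\qquad A=A^i_i .$$

Their double pole is $\operatorname{tr}_{\mathrm{Sym}^2}xy-\operatorname{tr}xy$, which is the form stated above. In particular $A_{(1)}A=n\kappa$, so $A$ is nonzero in $V_n$. The $\phi_i$ are also nonzero, as the weight zero complex shows.

Consider $S=\;:\!A_i^jA_j^i\!:$. Its four-fermion term is proportional to $\operatorname{tr}(b\psi b\psi)$. Transposition turns this into $\operatorname{tr}(\psi b\psi b)$, while cyclicity for odd matrices turns it into $-\operatorname{tr}(\psi b\psi b)$. It therefore vanishes, and the quartic part of $S$ is

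$$(\phi_i\beta^i)^2+4\beta^ib_{ij}\psi^{jk}\phi_k .$$

This is also the quartic part of $Q(b_{ij}\beta^i\beta^j)$. By Wick's theorem, $S-Q(b_{ij}\beta^i\beta^j)$ is a closed $GL_n$-invariant bilinear of weight two.

The invariant bilinears of weight two have basis $T$, $\partial A$, $\beta^i\partial\phi_i$, $\partial(b_{ij}\psi^{ij})$. The first two are closed. The last two have the linearly independent images $-\psi^{ij}\partial(\phi_i\phi_j)$ and $\partial(\psi^{ij}\phi_i\phi_j)$. Hence $S=c_1T+c_2\partial A$ in $V_n$ for some constants $c_1,c_2$.

The current algebra gives $S_{(1)}A=2\kappa A$ and $S_{(1)}\phi_i=n\phi_i$. Comparing with $S_{(1)}=c_1L_0-c_2A_{(0)}$, we find

$$T=\frac{S+n\,\partial A}{2\kappa}\qquad\text{in }V_n .\tag{5.4}$$

On a highest weight vector of weight $\lambda$, the mode $S_{(1)}$ acts as $\sum_i\lambda_i(\lambda_i+n+1-2i)$. So every highest weight vector in $V_n$ has $L_0=h(\lambda)$.

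**The case $n=1$.** Since $L_0\geq0$, the space $V_1$ is a direct sum of Fock modules for $A$. By (5.4), a module of charge $a$ starts at $L_0=a(a-1)/6$. This must be an integer, so $a\equiv0,1\pmod3$.

Apply (4.5) with weight $1$ for $\phi$ and weight $2$ for $b$. The shifted vacuum is $\phi_0^{-1}b_0b_{-1}|0\rangle$, where the subscripts are mode numbers. It has charge $3$ and $L_0=1$. Composing with the connecting map of (4.3), we get a linear bijection of $V_1$ that changes charge and weight by

$$(a,\ell)\mapsto(a+3,\ell+a+1).$$

Since $h(a+3)=h(a)+a+1$, the multiplicity of the Fock module depends only on $a$ modulo $3$. For $a=0,1$ it is read off from the weight zero cohomology $\mathbb C[\phi]/(\phi^2)$, and it equals one. This proves (5.2) for $n=1$.

**The inequality.** Write $Q=Q'+Q''$, where $Q'$ contains the terms with $i=j$. The diagonal and off-diagonal fermion numbers make $F$ a double complex. It is finite-dimensional at each fixed $GL_n$ weight $\mu$ and fixed $L_0$. Its spectral sequence therefore converges to $V_n$, and it starts from

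$$H(F,Q')=V_1^{\otimes n}\otimes\Lambda^{\otimes n(n-1)/2}.\tag{5.5}$$

This space splits into sectors labelled by charges $a_i\equiv0,1\pmod 3$ and fermion numbers $k_{ij}=k_{ji}\in\mathbb Z$ for $i\ne j$. A sector has weight $\mu_i=a_i+\sum_{j\ne i}k_{ij}$. Its lowest $L_0$ eigenvalue occurs exactly once and equals

$$\ell=\frac16\sum_ia_i(a_i-1)+\frac12\sum_{i<j}k_{ij}(k_{ij}-1).$$

We claim that *$\ell\ge h(\mu)$ in every sector, with equality in exactly one sector of weight $\mu$ if $\mu\in P_n$ and in none otherwise.*

Let $\Delta=\{e_i\pm e_j:i<j\}$, and set

$$x_i=\mu_i-i+\tfrac12,\qquad y_i=a_i-\tfrac12,\qquad u_{e_i+e_j}=k_{ij}-\tfrac12,\qquad u_{e_i-e_j}=\tfrac12 .$$

Let $x^0$ be the value of $x$ at $\mu=0$. Direct substitution gives

$$x=\sum_iy_ie_i+\sum_{\alpha\in\Delta}u_\alpha\alpha,\qquad h(\mu)=\frac{|x|^2-|x^0|^2}{2\kappa},$$

$$\ell=\frac16\sum_i\big(y_i^2-\tfrac14\big)+\frac12\sum_{\alpha\in\Delta}\big(u_\alpha^2-\tfrac14\big).$$

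For $t\in\mathbb R^n$ define

$$\Phi(t;y,u)=\frac16\sum_i(y_i-3t_i)^2+\frac12\sum_{\alpha\in\Delta}(u_\alpha-\alpha\cdot t)^2 .$$

Using $\sum_\alpha(\alpha\cdot t)^2=2(n-1)|t|^2$, we find in every sector

$$\Phi(t;y,u)=C+\ell-h(\mu)+\frac\kappa2\Big|t-\frac x\kappa\Big|^2,\qquad C=\frac n{24}+\frac{n(n-1)}8-\frac{|x^0|^2}{2\kappa}.\tag{5.6}$$

Let $\Phi_*(t)$ be the minimum of $\Phi$ over all $y_i\in\pm\frac12+3\mathbb Z$ and all $u_\alpha\in\frac12+\mathbb Z$, with the $u_{e_i-e_j}$ now allowed to vary. This function is invariant under the group $\Gamma$ generated by signed permutations and translations by $\mathbb Z^n$. Every orbit of $\Gamma$ meets the simplex

$$0\ge t_1\ge\dots\ge t_n\ge-\tfrac12 .$$

On this simplex $3t_i\in[-\frac32,0]$, $t_i+t_j\in[-1,0]$, and $t_i-t_j\in[0,\frac12]$ for $i<j$. Each square in $\Phi$ is therefore minimized by the values of the vacuum sector $a=k=0$, and uniquely so in the interior. By (5.6), on the simplex

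$$\Phi_*(t)=C+\frac\kappa2|t-t^0|^2,$$

where $t^0=x^0/\kappa$ is an interior point. Thus $\Phi_*\ge C$ everywhere, with equality exactly on $\Gamma t^0$. At those points the minimizing $(y,u)$ is unique.

Setting $t=x/\kappa$ in (5.6) now gives $\ell\ge h(\mu)$. Equality requires that $x/\kappa\in\Gamma t^0$ and that $(y,u)$ be the unique minimizer there.

The first requirement says that the $2n$ half-integers $\pm x_i$ are distinct modulo $\kappa$. Since a sector has $u_{e_i-e_j}=\frac12$, the second forces $0<x_i-x_j<\kappa$ for $i<j$. Together these are the conditions (5.1), and at most one sector of weight $\mu$ attains equality.

Conversely, let $\mu\in P_n$. The minimizer at $t=x/\kappa$ has all $u_{e_i-e_j}=\frac12$, so it is a sector, say with data $\mu',x',\ell'$. For this sector (5.6) reads

$$0=\big(\ell'-h(\mu')\big)+\frac{|x-x'|^2}{2\kappa}.$$

Both terms are nonnegative, so $\mu'=\mu$ and $\ell'=h(\mu)$. The claim is proved.

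**The spectrum.** By the claim, all states of weight $\mu$ in $V_n$ have $L_0\ge h(\mu)$. The differentials of the spectral sequence are odd and preserve $\mu$ and $L_0$, so a one-dimensional piece of (5.5) survives. The subspace of $V_n$ with weight $\mu$ and $L_0=h(\mu)$ thus has dimension one for $\mu\in P_n$, and it is zero otherwise.

At fixed $A_{(0)}$, the $L_0$ eigenspaces of $V_n$ are finite-dimensional and $L_0\ge0$. By section 4, $V_n$ is integrable. Complete reducibility for such affine and Heisenberg modules [16] makes $V_n$ a direct sum of modules $\mathcal H_\lambda$. By (5.4), their highest weight vectors lie in the subspaces just counted. Hence only $\lambda\in P_n$ can occur, each at most once.

It remains to see that the surviving state for $\lambda\in P_n$ is a highest weight vector. The simple root operators send its grading $(\lambda,h(\lambda))$ to

$$(\lambda+e_i-e_{i+1},\,h(\lambda))\qquad\text{or}\qquad(\lambda-e_1+e_n,\,h(\lambda)-1).$$

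Both violate $L_0\ge h$, because

$$h(\lambda+e_i-e_{i+1})-h(\lambda)=\frac{x_i-x_{i+1}+1}\kappa>0,$$

$$h(\lambda-e_1+e_n)-h(\lambda)=\frac{1-x_1+x_n}\kappa>-1 .$$

The positive modes of $A$ lower $L_0$ at fixed $\lambda$, so they also annihilate the state. This completes the proof of (5.2).

As a check, $h(\lambda)=0$ for $\lambda\in P_n$ exactly when the $|x_i|$ are a permutation of $\frac12,\dots,n-\frac12$. These $2^n$ weights are the self-conjugate partitions inside an $n\times n$ square. So the weight zero part of (5.2) reproduces the Koszul homology of the quadratic monomials found by Józefiak, Pragacz and Weyman [17].

**Examples.** For one field in a line bundle $L$, injectivity of $Y$ means that the image of $\Sigma$ lies on no quadric. This is automatic for $n\le2$.

Every $n\geq3$ also occurs. Take a smooth complete intersection of $n-2$ sextics in $\mathbb P^{n-1}$, with $L=\mathcal O(1)$. It has $h^0(L)=n$ and lies on no quadric. The bundle $K\otimes L^{-3}=\mathcal O(5n-15)$ has a nonzero section $\omega$.

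For a plane sextic, $L^3=K$, $n=3$ and $m=6$. There are no free fermions, and the whole cohomology is $V_3$, with $\widehat{\mathfrak{sl}}_3$ at level $4$.

**Recovering the curve.** Now let $Y$ be arbitrary. The part of $V$ with $L_0=0$ and $A_{(0)}=1$ is spanned by the $\phi_i$, so it is $H^0(\mathcal E)^*$. A quadratic polynomial in these classes vanishes in $V$ exactly when it lies in the span of the $J_a$. The annihilator of these relations is $\ker Y$. In the one-field model this is the space of quadrics through the image of $\Sigma$.

Hence, *if $L$ embeds $\Sigma$ as an intersection of quadrics, the vertex algebra $V$ with its gradings $L_0$ and $A_{(0)}$ determines the pair $(\Sigma,L)$.*

With two fields this applies to every curve. Take $\mathcal E=L\oplus(K\otimes L^{-2})$ and $W=\tilde\phi\,\phi^2$, with $\deg L\ge2g+2$. Then $H^0(\mathcal E)=H^0(L)$, and $Y$ is the multiplication map into $H^0(L^2)$. Any line bundle of such degree embeds $\Sigma$ as an intersection of quadrics [18], so $V$ again determines $\Sigma$.

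## 6 Conclusions

The BRST cohomology of interacting chiral supermultiplets on $\mathbb C\times\Sigma$ contains much more than the Virasoro algebra of [1]. In the original twist it factorizes as in (3.3), and $W_{1+\infty}$ is realized at its free level for every superpotential with a critical point. With background flux, a single cubic field produces integrable current algebras of any rank, and (5.2) lists all the operators when the curve lies on no quadric. When quadrics cut out the curve, the operator products retain its complex structure.

These statements concern the operator algebra defined in section 2 and hold to all orders in the superpotential. We have not treated gauge fields, and we have no closed formula for the spectrum when $\ker Y\neq0$. For gauge theories the argument of section 2 would have to change, since their interaction involves the momenta.

## References

[1] A. Johansen, *Realization of $W_{1+\infty}$ and Virasoro algebras in supersymmetric theories on four manifolds*, hep-th/9406156.

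[2] A. Johansen, *Infinite conformal algebras in supersymmetric theories on four manifolds*, hep-th/9407109.

[3] M. Bershadsky, A. Johansen, V. Sadov and C. Vafa, hep-th/9501096.

[4] D. Kutasov and J. Lin, arXiv:1310.6032; A. Gadde, S. Razamat and B. Willett, arXiv:1506.08795.

[5] F. Benini, N. Bobev and P. M. Crichigno, arXiv:1511.09462.

[6] C. Elliott, P. Safronov and B. Williams, arXiv:2002.10517.

[7] K. Budzik, D. Gaiotto, J. Kulp, B. Williams, J. Wu and M. Yu, arXiv:2306.01039.

[8] I. Saberi and B. Williams, arXiv:1910.04120; P. Bomans and J. Wu, arXiv:2311.04304.

[9] Z. Gui and B. Williams, arXiv:2605.10549 and arXiv:2608.04965.

[10] P. Fré, L. Girardello, A. Lerda and P. Soriani, Nucl. Phys. B387 (1992) 333; E. Witten, hep-th/9304026; M. Dedushenko, arXiv:1511.04372.

[11] B. Feigin and A. Semikhatov, *Free-field resolutions of the unitary $N=2$ super-Virasoro representations*, hep-th/9810059.

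[12] A. Gadde and P. Putrov, *Exact solutions of (0,2) Landau–Ginzburg models*, arXiv:1608.07753.

[13] I. Bakas and E. Kiritsis, Mod. Phys. Lett. A5 (1990) 2039.

[14] E. Frenkel, V. Kac, A. Radul and W. Wang, hep-th/9405121.

[15] B. Kostant, Ann. Math. 74 (1961) 329; H. Garland and J. Lepowsky, Invent. Math. 34 (1976) 37.

[16] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge (1990), §§9.13 and 10.7.

[17] T. Józefiak, P. Pragacz and J. Weyman, Astérisque 87–88 (1981) 109.

[18] B. Saint-Donat, C. R. Acad. Sci. Paris 274 (1972) 324.
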